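\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\wti}{\widetilde}
\newcommand{\hatt}{\widehat}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Krein--von Neumann Extension and Buckling]{The Krein--von Neumann
Extension and the Abstract Buckling Problem: A Short Proof of Unitary Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ashbaugh, Gesztesy, Mitrea,
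Shterenberg, and Teschl: if $S$ is closed, densely defined, and strictly positive,
then the inverse of its reduced Krein--von Neumann extension is unitarily
equivalent both to the abstract buckling problem operator and to
$|S|^{-1}S|S|^{-1}$.

The proof starts from the bounded operator $A\colon Su\mapsto Pu$ in $\ran(S)$,
where $P$ is the orthogonal projection onto $\ran(S)$. The single identity
\[
(Su,ASv)=(u,Sv)
\]
yields the Krein--von Neumann extension, its minimality, and both unitary
equivalences. No result from the theory of self-adjoint extensions is used.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Let $S$ be a closed symmetric operator with dense domain in a complex Hilbert
space $\cH$, and assume that $S\geq\varepsilon I_{\cH}$, where $\varepsilon>0$.
Its Krein--von Neumann extension $S_K$ is its smallest nonnegative self-adjoint
extension, and the {\it reduced} extension $\hatt S_K$ is the part of $S_K$ in
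$[\ker(S_K)]^\bot$.

For elliptic differential operators, Grubb \cite[Proposition 1]{Gr83} showed that
the nonzero eigenvalues of $S_K$ are those of a buckling problem, which in abstract
terms reads $S^*Su=\lambda Su$. Ashbaugh, Gesztesy, Mitrea, Shterenberg, and Teschl
\cite{AGMST10} extended this to every $S$ as above and strengthened it to a unitary
equivalence. To state their result, let $\cW$ be $\dom(S)$ with the norm $\|Su\|$,
and let $\hatt S$ be $S$ viewed as a unitary map from $\cW$ onto $\ran(S)$. The
{\it abstract buckling problem operator} $T$ is the operator representing the form
$(u,Sv)$ in $\cW$. With $S=U_S|S|$ the polar decomposition,
\cite[Theorem 3.4]{AGMST10} asserts that
\begin{equation}
\big(\hatt S_K\big)^{-1}=\hatt S\,T\big(\hatt S\big)^{-1}
=U_S\big[|S|^{-1}S|S|^{-1}\big](U_S)^{-1},   \label{1.1}
\end{equation}
and that the operator in brackets is bounded and self-adjoint. Later accounts of
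\eqref{1.1} include \cite[Sect.\ 3]{AGMST13} and \cite[Sect.\ 2]{AGLMS17}; further
references are listed in \cite[Sect.\ 2]{GS25}. For the correspondence of
eigenvalues, see also \cite[Lemma 4.2]{BGMM15} and \cite[Lemma 2.3]{MR20}.

The proof in \cite{AGMST10}, the only proof of \eqref{1.1} we know of, begins with
the unbounded operator $S_K$. It quotes Krein's theorem \cite{Kr47} for the
existence, the domain, and the kernel of $S_K$, describes $\hatt S_K$ and its domain
in an auxiliary lemma, constructs and estimates $T$ separately, and then compares
the operators in two computations.

We go in the opposite direction and begin with a bounded operator. Let $P$ be the
orthogonal projection onto $\ran(S)$ and set $A(Su)=Pu$. Then
\begin{equation}
(Su,ASv)=(u,Sv),\quad u,v\in\dom(S).   \label{1.2}
\end{equation}
Taking $u=v$ shows that $A$ is self-adjoint and injective, and one application of
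the Cauchy--Schwarz inequality gives $S_K=A^{-1}\oplus0$ (Lemma \ref{l2.2}). After
that, \eqref{1.1} is just \eqref{1.2} written in two sets of variables (Theorem
\ref{t3.2}). Thus Krein's theorem, the lemma on the domain of $\hatt S_K$, and the
separate construction of $T$ are all dispensed with. The operator $A$ and its
relation to $S_K$ are classical, and we give their sources after Lemma \ref{l2.2}.
Our contribution is only the observation that, once $A$ is taken as the starting
point, \eqref{1.2} proves the whole theorem together with its prerequisites.

\section{The Krein--von Neumann Extension in Terms of a Bounded Operator}
\label{s2}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product (linear in the
second entry) and the norm of $\cH$ and of its closed subspaces, and $\cB(\cH)$ for
the bounded operators on $\cH$. For nonnegative self-adjoint operators $B$ and $C$,
the inequality $B\leq C$ means that
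\begin{equation}
\dom\big(C^{1/2}\big)\subseteq\dom\big(B^{1/2}\big)\ \text{ and }\
\big\|B^{1/2}f\big\|\leq\big\|C^{1/2}f\big\|,\quad f\in\dom\big(C^{1/2}\big).
\label{2.1}
\end{equation}
This is a partial order, so $S$ has at most one smallest nonnegative self-adjoint
extension $S_K$. Its existence will be part of Lemma \ref{l2.2}.

\begin{hypothesis} \label{h2.1}
The operator $S$ is closed, symmetric, and densely defined in the complex Hilbert
space $\cH$, and there is an $\varepsilon>0$ such that
$(u,Su)\geq\varepsilon\|u\|^2$ for all $u\in\dom(S)$.
\end{hypothesis}

(In \cite{AGMST10}, $\cH$ is also assumed separable and the deficiency indices of
$S$ nonzero. Neither condition plays a role.)

Hypothesis \ref{h2.1} gives $\|Su\|\geq\varepsilon\|u\|$. Hence $S$ is injective
and, being closed, has closed range. We put
\begin{equation}
\hatt\cH=\ran(S)=[\ker(S^*)]^\bot,   \label{2.2}
\end{equation}
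let $P$ be the orthogonal projection onto $\hatt\cH$, and define
\begin{equation}
A\colon\hatt\cH\to\hatt\cH,\quad A(Su)=Pu,\quad u\in\dom(S).   \label{2.3}
\end{equation}
Then $\|A\|\leq\varepsilon^{-1}$. Since $(Su,Pv)=(Su,v)$ and $S$ is symmetric,
\begin{equation}
(Su,ASv)=(u,Sv),\quad u,v\in\dom(S).   \label{key}
\end{equation}

\begin{lemma} \label{l2.2}
Assume Hypothesis \ref{h2.1}. Then $A$ is nonnegative, self-adjoint, and injective,
and $S$ has a smallest nonnegative self-adjoint extension, namely
\begin{equation}
S_K=A^{-1}\oplus0\ \text{ in }\ \cH=\hatt\cH\oplus\ker(S^*).   \label{2.5}
\end{equation}
In particular, $[\ker(S_K)]^\bot=\hatt\cH$ and $\big(\hatt S_K\big)^{-1}=A$.
\end{lemma}

\begin{proof}
By \eqref{key}, $(Su,ASu)>0$ for $u\neq0$. So the bounded operator $A$ is
nonnegative, self-adjoint, and injective, and therefore $K=A^{-1}\oplus0$ is
nonnegative and self-adjoint. For $u\in\dom(S)$, \eqref{2.3} says that
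$Pu\in\dom(A^{-1})$ and $Ku=A^{-1}Pu=Su$. Thus $K$ extends $S$.

Let $\wti S$ be any nonnegative self-adjoint extension of $S$, and let
$f\in\dom\big(\wti S^{1/2}\big)$. Each $h\in\dom\big(A^{-1/2}\big)$ has the form
$h=A^{1/2}Su$ with $u\in\dom(S)$, and \eqref{key} gives
$\|h\|^2=(u,Su)=\big\|\wti S^{1/2}u\big\|^2$. Hence
\begin{equation}
\big|\big(Pf,A^{-1/2}h\big)\big|=|(f,Su)|
=\big|\big(\wti S^{1/2}f,\wti S^{1/2}u\big)\big|
\leq\big\|\wti S^{1/2}f\big\|\,\|h\|.   \label{2.6}
\end{equation}
Since $A^{-1/2}$ is self-adjoint, it follows that $Pf\in\dom\big(A^{-1/2}\big)$ and
$\big\|A^{-1/2}Pf\big\|\leq\big\|\wti S^{1/2}f\big\|$. As
$K^{1/2}=A^{-1/2}\oplus0$, this means $K\leq\wti S$.
\end{proof}

The content of Lemma \ref{l2.2} is well known. From \eqref{2.5} one reads off that
$\dom(S_K)=\dom(S)+\ker(S^*)$, as in von Neumann's construction \cite{Ne29}. (A
reader who defines $S_K$ as the restriction of $S^*$ to this domain needs only the
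first paragraph of the proof.) The inverse of the Friedrichs extension $S_F$ maps
$Su$ to $u$, so $\big(\hatt S_K\big)^{-1}=A$ is equivalent to Krein's formula
$\big(\hatt S_K\big)^{-1}=P(S_F)^{-1}|_{\hatt\cH}$ from \cite{Kr47}. The same
relation, in the form $\hatt S_KPu=Su$, is deduced from Krein's theorem in
\cite[Lemma 3.3]{AGMST10}, where it serves in the proof of \eqref{1.1}; see also
\cite[Sect.\ 2]{GS25}. The idea of constructing $S_K$ by way of the inverse of $S$
goes back to Ando and Nishio \cite{AN70} and, for linear relations, to Coddington
and de Snoo \cite{CS78}. Estimate \eqref{2.6} is the usual route to minimality;
compare \cite{AN70}, \cite{SS91}, and \cite[Sects.\ 2, 3]{ST22}.

\section{Unitary Equivalence to the Abstract Buckling Problem} \label{s3}

We first recover the correspondence of eigenvectors in
\cite[Proposition 1]{Gr83} and \cite[Lemma 3.1]{AGMST10}. It explains the
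terminology but is not needed for Theorem \ref{t3.2}.

\begin{lemma} \label{l3.1}
Assume Hypothesis \ref{h2.1} and fix $\lambda\neq0$. Then
$u\mapsto v=\lambda^{-1}Su$ is a bijection from the solutions $u\in\dom(S^*S)$ of
$S^*Su=\lambda Su$ onto the solutions $v\in\dom(S_K)$ of $S_Kv=\lambda v$.
\end{lemma}

\begin{proof}
By \eqref{2.5}, $S_Kv=\lambda v$ holds if and only if $v\in\hatt\cH$ and
$v=\lambda Av$. Each $v\in\hatt\cH$ equals $\lambda^{-1}Su$ for exactly one
$u\in\dom(S)$, and then $v=\lambda Av$ reads $Su=\lambda Pu$, that is,
$Su-\lambda u\in\ker(P)=\ker(S^*)$. Since $S\subseteq S^*$, this says that
$u\in\dom(S^*S)$ and $S^*Su=\lambda Su$.
\end{proof}

Next, we introduce the two unitary maps in \eqref{1.1}. Let $\cW$ be $\dom(S)$ with
the scalar product $(u,v)_{\cW}=(Su,Sv)$. By \eqref{2.2},
\begin{equation}
\hatt S\colon\cW\to\hatt\cH,\quad \hatt Su=Su,   \label{3.1}
\end{equation}
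is a surjective isometry, so $\cW$ is a Hilbert space and $\hatt S$ is unitary. As
in \cite{AGMST10}, the abstract buckling problem operator $T\colon\cW\to\cW$ is
specified by
\begin{equation}
(u,Tv)_{\cW}=(u,Sv),\quad u,v\in\cW.   \label{3.2}
\end{equation}
At most one operator satisfies \eqref{3.2}, and the proof below exhibits it.

As for any closed, densely defined operator, $|S|=(S^*S)^{1/2}$ is nonnegative and
self-adjoint, with $\dom(|S|)=\dom(S)$ and $\||S|u\|=\|Su\|$ (see
\cite[Sect.\ VI.2.7]{Ka80}). Because $\|Su\|\geq\varepsilon\|u\|$, the inverse
$|S|^{-1}$ is bounded and self-adjoint and maps $\cH$ onto $\dom(S)$. Thus the
factor $U_S$ in $S=U_S|S|$ is the unitary map
\begin{equation}
U_S=S|S|^{-1}\colon\cH\to\hatt\cH.   \label{3.3}
\end{equation}

\begin{theorem}[{\cite[Theorem 3.4]{AGMST10}}] \label{t3.2}
Assume Hypothesis \ref{h2.1}. Then $T\in\cB(\cW)$ and
$|S|^{-1}S|S|^{-1}\in\cB(\cH)$ are nonnegative and self-adjoint, with norm at most
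$\varepsilon^{-1}$, and each is unitarily equivalent to
$\big(\hatt S_K\big)^{-1}$:
\begin{align}
\big(\hatt S_K\big)^{-1}&=\hatt S\,T\big(\hatt S\big)^{-1},   \label{3.4}\\
\big(\hatt S_K\big)^{-1}&=U_S\big[|S|^{-1}S|S|^{-1}\big](U_S)^{-1}.   \label{3.5}
\end{align}
\end{theorem}

\begin{proof}
Written in $\cW$, identity \eqref{key} reads
\[
\big(u,\big(\hatt S\big)^{-1}A\hatt Sv\big)_{\cW}=(u,Sv),\quad u,v\in\cW.
\]
With $u=|S|^{-1}f$ and $v=|S|^{-1}g$, it reads
\[
\big(f,(U_S)^{-1}AU_Sg\big)=\big(f,|S|^{-1}S|S|^{-1}g\big),\quad f,g\in\cH.
\]
Hence $T=\big(\hatt S\big)^{-1}A\hatt S$ and $|S|^{-1}S|S|^{-1}=(U_S)^{-1}AU_S$.
All assertions follow, since $\|A\|\leq\varepsilon^{-1}$ and, by Lemma \ref{l2.2},
$\big(\hatt S_K\big)^{-1}=A=A^*\geq0$.
\end{proof}

We end with the case that gives the buckling problem its name (cf.\ \cite{Gr83},
\cite{AGMST10}, and, for arbitrary bounded open sets, \cite{AGLMS17}).

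\begin{example} \label{e3.3}
Let $\Omega\subset\bbR^n$ be nonempty, open, and bounded, and let $S$ be the
closure of $-\Delta|_{C_0^\infty(\Omega)}$ in $L^2(\Omega)$. Plancherel's theorem
gives $\dom(S)=H_0^2(\Omega)$, and Poincar\'e's inequality gives Hypothesis
\ref{h2.1}. The adjoint $S^*$ acts as $-\Delta$ in the sense of distributions, so
$Pu$ is $u$ minus its orthogonal projection onto the square integrable harmonic
functions. Thus $\big(\hatt S_K\big)^{-1}$ is the map $-\Delta u\mapsto Pu$,
$u\in H_0^2(\Omega)$. The eigenvalue equation $-\Delta u=\lambda Pu$ says that
$\Delta u+\lambda u$ is harmonic, that is,
\begin{equation}
\Delta^2u=-\lambda\Delta u\ \text{ in }\Omega,\quad u\in H_0^2(\Omega).
\end{equation}
This is the buckling equation for a clamped plate.
\end{example}

\end{document}
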